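# Completed Hirota quadratic equations for the extended $q$-Toda hierarchy and its multigraded generalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hirota quadratic equations of the extended $q$-Toda hierarchy (EQTH) leave free an arbitrary function of the logarithmic times. We construct a new family of bilinear equations which removes this freedom, for any number of poles of any orders. We prove that the completed equations characterize the Hamiltonian tau function of the EQTH, which answers a question of Milanov and of Li. More generally, whenever a semisimple total descendant potential of the matching rank satisfies the Hirota equations, the completed equations are equivalent to its Dubrovin–Zhang hierarchy near the base point. We also obtain a closed formula for the two-point functions of two logarithmic flows, and new bilinear relations for the Gromov–Witten invariants of $\mathbb{CP}^1$.

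## 1. Introduction

The extended Toda hierarchy [CDZ] adds logarithmic flows to the Toda lattice, and it governs the Gromov–Witten theory of $\mathbb{CP}^1$ [DZ2]. Li [L] studied its $q$-difference form, the EQTH, built on $\Lambda_q=e^{\epsilon x\partial_x}$ with $q=e^\epsilon$. The substitution $y=\log x$ identifies the two hierarchies, so our results apply to both.

This hierarchy has two kinds of tau function. The Hamiltonian one comes from tau symmetry. The Sato one comes from the dressing operators and is characterized by Hirota quadratic equations (HQE) [M1, L]. It is defined only up to an arbitrary function of the higher logarithmic times (see also [BW]). Milanov [M1] expected the two to agree up to such a factor, but could not prove it. Li [L] also left their relation open.

The HQE have been carried over to the extended bigraded Toda hierarchy [C, MT, LHWC, CL] and to the extended constrained KP hierarchy [CLPS]. Most recently, Carlet, van de Leur and Shadrin [CLS] treated rational superpotentials with arbitrary poles. The papers [MT, CLPS, CLS] prove Hirota equations for the total descendant potential. As [CLPS, CLS] point out, no general result connects the resulting integrable systems with the Dubrovin–Zhang hierarchies.

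In this paper we supply the bilinear equations which the HQE lack. For the EQTH they are
$$\big(D_{j+2}D_k-2D_{j+1}D_{k+1}+D_jD_{k+2}\big)\,\tau\cdot\tau=D_jD_k\Big(\frac{\epsilon^2}{2}D_t^2-\cosh\epsilon D_0\Big)\tau\cdot\tau,\qquad j,k\ge0. \tag{1.1}$$
Here $D_j$ is the Hirota derivative along the flow generated by $2\mathcal L^j\log\mathcal L$, and $t$ is the first Toda time. We then use the completed equations to settle the question on the two tau functions and to make the connection with Dubrovin–Zhang theory.

Several tools are borrowed. We use Sato's Grassmannian in its multicomponent form [KL], and Takasaki's view of logarithmic flows as flows of self-dual Yang–Mills type [T, KIT]. The shape of (1.1) was suggested by the matrix-resolvent formula for ordinary Toda flows [DY] and by the Casimir equations of [KW]. Transferring identities from the topological solution to all solutions is a familiar device in Dubrovin–Zhang theory [DZ1, BPS].

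Sections 2 and 3 set up the HQE and the dressing matrix. Section 4 gives the completed equations (Theorem 1), and Section 5 gives their Cauchy data (Theorem 2). Section 6 proves the equivalence with the Dubrovin–Zhang hierarchy (Theorem 3). Section 7 returns to the EQTH (Theorem 4).

## 2. Vertex operators and Hirota quadratic equations

Fix $N\ge2$ and positive integers $n_1,\dots,n_N$, and put
$$n=\sum_an_a,\qquad d=n+N-2.$$
Let $e_a$ be the standard basis of $\mathbb C^N$. Write $|\xi|=\sum_a\xi_a$ and $\mathfrak h=\{\xi\in\mathbb C^N:|\xi|=0\}$.

The ordinary times are $t_{a,k}$ with $1\le a\le N$, $k\ge1$. The logarithmic times are $s_j\in\mathfrak h$ with $j\ge0$. We put $y=s_0$ and $s_+=(s_1,s_2,\dots)$, and write $\partial_{\xi,j}$ for the derivative in $s_j$ along $\xi\in\mathfrak h$. For $\alpha\in\mathbb Z^N\cap\mathfrak h$, the operator $\Lambda_\alpha=e^{\epsilon\partial_{\alpha,0}}$ is the $q$-shift $x_a\mapsto q^{\alpha_a}x_a$ of the variables $x_a=e^{y_a}$. Let $\mathcal T$ be the span of all coordinate derivatives, and let $\mathcal T_0$ be the span of those in $t$ and $y$.

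We consider
$$\tau=\exp(F/\epsilon^2),\qquad F\in R=\mathbb C[[\epsilon,t,s]].$$
Affine functions of the times may have coefficients in $\mathbb C[[\epsilon]]$. Calculations take place in the ring $K$ obtained from $R[\epsilon^{-1}]$ by adjoining symbols $\exp(f/\epsilon^2)$, $f\in R$. These multiply as exponentials and have their usual meaning when $f\in\epsilon^2R$.

Let $H=\bigoplus_aK((z^{-1}))e_a=H_+\oplus H_-$, split into nonnegative and negative powers of $z$. Let $\Pi_a$ be the projection on the $a$-th component, and define
$$\lambda=\sum_az^{n_a}\Pi_a,\qquad \nabla^\pm_{a,k}=\epsilon\partial_{t_{a,k}}\pm z^k\Pi_a,\qquad V_{\xi,j}=\partial_{\xi,j+1}-\lambda\partial_{\xi,j}.$$

To allow for different sign conventions, we fix constants $\nu_a\ne0$ and characters $\chi_a:\mathbb Z^N\to\mathbb C^*$. Put $\langle f,g\rangle=\sum_a\nu_a\operatorname{Res}_zf_ag_a$, where $\operatorname{Res}_z$ is the coefficient of $z^{-1}$. For $\alpha\in\mathbb Z^N$ with $|\alpha|=1$, the vertex operators are
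$$\Gamma^\pm_\alpha\tau=\sum_a\chi_a(\alpha-e_a)\,z^{\alpha_a-1}\,\tau\big(y\pm\epsilon(\alpha-e_a),\ t\mp\epsilon[z^{-1}]_a\big)\,e_a .$$
Here $[z^{-1}]_a$ has the entry $z^{-k}/k$ in position $(a,k)$ and zeros elsewhere.

**Definition 1.** The HQE of type $(n_1,\dots,n_N)$ are
$$\Big\langle\lambda^l\,\Gamma^+_\alpha\tau,\ \exp\Big(\sum_{a,k}\theta_{a,k}\nabla^-_{a,k}+\sum_{j\ge1}(\partial_{b_j,j}-\lambda^j\partial_{b_j,0})\Big)\Gamma^-_\beta\tau\Big\rangle=0 \tag{2.1}$$
for all $l\ge0$ and $|\alpha|=|\beta|=1$, as power series in $\theta_{a,k}$ and $b_j\in\mathfrak h$. We call either $\tau$ or $F$ a solution.

For $b=0$, $\nu_a=1$ and $\chi_a(\gamma)=(-1)^{\gamma_1+\dots+\gamma_{a-1}}$, this is the reduced $N$-component KP hierarchy [KL]. For $N=2$ we use the *Toda convention* $\chi_a=1$, $\nu=(1,-1)$. Then (2.1) is the scalar form [T, CL] of the HQE of the extended bigraded Toda hierarchy. Type $(1,1)$ is the EQTH.

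## 3. Factorization and the dressing matrix

Let $W^\pm\subset H$ be the smallest $K$-submodule which contains all $\Gamma^\pm_\alpha\tau$ and is stable under $\lambda$, $\nabla^\pm_{a,k}$ and $V_{\xi,j}$. Write $W=W^+$. We have $\partial_{\xi,j}-\lambda^j\partial_{\xi,0}=\sum_{i<j}\lambda^{j-1-i}V_{\xi,i}$, so (2.1) says that every $\Gamma_\alpha^+\tau$ annihilates $W^-$. By the Leibniz rule, the annihilator of $W^-$ is stable under $\lambda$, $\nabla^+$ and $V$. Hence the HQE are equivalent to
$$\langle W^+,W^-\rangle=0. \tag{3.1}$$
In particular, multiplying $\tau$ by $\exp(\varphi(s_+)/\epsilon^2)$ changes neither $W^\pm$ nor the validity of the HQE.

The basis $z^ie_a$, $0\le i<n_a$, identifies $H$ with $K((\lambda^{-1}))^n$ and $H_+$ with $K[\lambda]^n$. Call a submodule $U$ *admissible* if $H=U\oplus H_-$ and $U$ is stable under $\lambda$ and all $V_{\xi,j}$. Then $U=SH_+$ for a unique *dressing matrix*
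$$S=1+M\lambda^{-1}+M^{(2)}\lambda^{-2}+\cdots,$$
whose columns are the projections of the basis vectors to $U$.

From now on, a subscript $j$ stands for $(\xi,j)$ and a subscript $k$ for $(\xi',k)$. We write
$$M_j=\partial_jM,\qquad G_{jk}(U)=\operatorname{tr}M_jM_k,\qquad \Delta f_{jk}=f_{j+1,k}-f_{j,k+1},\qquad \Box_{jk}=\Delta^2\partial_j\partial_k .$$

**Lemma 1.** For admissible $U$,
$$\partial_{j+1}S=\lambda\partial_jS-SM_j,\qquad \Delta\,\partial_j\partial_kM=[M_j,M_k]. \tag{3.2}$$
If $h\in GL_n(\mathbb C[[\lambda^{-1}]])$, then $hU$ is admissible and $G(hU)=G(U)$.

*Proof.* The matrix $S^{-1}V_jS$ is polynomial in $\lambda$ and equals $-M_j+O(\lambda^{-1})$. This gives the first equation. Its $\lambda^{-1}$ coefficient is $M_{j+1}=\partial_jM^{(2)}-MM_j$, and cross-differentiation gives the second. For $h=h_0+h_1\lambda^{-1}+\cdots$, the matrix $M$ becomes $h_0Mh_0^{-1}+h_1h_0^{-1}$. ∎

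Define $\tau^{ca}_{l,i}$ by
$$\sum_{l,i\ge0}\tau^{ca}_{l,i}z^{-l}\zeta^{-i}=\begin{cases}\chi_c(e_a-e_c)\,\tau\big(y+\epsilon(e_a-e_c),\,t-\epsilon[z^{-1}]_c+\epsilon[\zeta^{-1}]_a\big),&c\ne a,\\[4pt] \dfrac{\tau(t-\epsilon[z^{-1}]_a+\epsilon[\zeta^{-1}]_a)-\tau}{z^{-1}-\zeta^{-1}},&c=a.\end{cases}$$
From these we form an $n\times n$ matrix $\mathbf m$ and a scalar $\rho$, both linear in $\tau$:
$$\mathbf m_{(c,l),(a,i)}=\tau^{ca}_{n_c-1-l,\,i},\qquad \rho=\sum_a\sum_{i=0}^{n_a-1}\big(\tau^{aa}_{2n_a-1-i,\,i}-\tau^{aa}_{n_a-1-i,\,n_a+i}\big).$$
The next proposition collects standard facts of Sato theory in the form we need (compare [KL, TU]). A prime denotes $\partial_\lambda$.

**Proposition 1.** If $\tau$ solves the HQE, then $W$ is admissible, and
$$\tau M=\mathbf m,\qquad \tau\operatorname{tr}M^2=\rho,\qquad \epsilon\partial_{t_{a,k}}\log\tau=\operatorname{Res}_\lambda\operatorname{tr}\big(z^k\Pi_a\,S'S^{-1}\big). \tag{3.3}$$

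*Proof.* We have $\Gamma^\pm_{e_a}\tau/\tau\in e_a+H_-$. Applying powers of $\nabla^\pm_{a,1}$ gives $W^\pm+H_-=H$. An element of $W\cap H_-$ annihilates $W^-+H_-=H$, so it is zero. Thus $W$ is admissible.

Let $P:H_+\to W$ be the projection along $H_-$. The coefficient of $\zeta^{-i}$ in $\tau^{-1}\exp\big(\sum_k\zeta^{-k}\nabla^+_{a,k}/k\big)\Gamma^+_{e_a}\tau$ lies in $W$ and equals
$$z^ie_a+\tau^{-1}\sum_{c,l}\tau^{ca}_{l,i}\,z^{-l-1}e_c .$$
It is therefore $P(z^ie_a)$. On the other hand $P=S\pi_+S^{-1}$, where $\pi_+$ projects on $H_+$. This gives
$$\sum_{i\ge0}\mu^{-i-1}(P-1)\lambda^i=\frac{S(\lambda)S(\mu)^{-1}-1}{\mu-\lambda}=:\sum_{l,i\ge0}C_{l,i}\lambda^{-l-1}\mu^{-i-1}. \tag{3.4}$$
Here $C_{0,0}=M$ and $C_{1,0}-C_{0,1}=M^2$, which proves the first two formulas.

For the third, compute the trace of the finite rank operator $\pi_+z^k\Pi_a(P-1)$ in two ways. In the $z$-basis it is $\tau^{-1}\sum_{l+i=k-1}\tau^{aa}_{l,i}$, which equals $-\epsilon\partial_{t_{a,k}}\log\tau$ by setting $\zeta=z$. In the $\lambda$-basis it is $-\operatorname{Res}_\lambda\operatorname{tr}(z^k\Pi_aS'S^{-1})$, by setting $\mu=\lambda$ in (3.4). ∎

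A *local expression* is a power series in $\epsilon$ whose coefficients are polynomials in the derivatives of $F$ of order at least two, and in exponentials of linear combinations of second derivatives.

**Lemma 2.** The HQE are equivalent to the vanishing of a family of local expressions. On their solutions, $\epsilon^2G_{jk}(W)$ is given by a fixed local expression.

*Proof.* Let $\mathcal D$ be a monomial in the operators $\epsilon A$, $A\in\mathcal T$. By Taylor's formula, $\mathcal D\Lambda_\gamma\tau/\tau$ is $\exp(\partial_{\gamma,0}F/\epsilon)$ times a polynomial in the quantities $AF/\epsilon$ with local coefficients. Hence each coefficient of (2.1) is such a polynomial, after division by $\tau^2\exp(\partial_{\alpha-\beta,0}F/\epsilon)$ and a power of $\epsilon$. So is $\epsilon^2G_{jk}$, because the exponential prefactors of opposite entries of $M$ cancel.

Replace $F$ by $F+\epsilon\ell$, with $\ell$ a complex linear form in the times. This shifts the quantities $AF/\epsilon$ by arbitrary constants. It replaces $W^\pm$ by $h^{\pm1}W^\pm$, where $h=\sum_ah_a(z)\Pi_a$ with $h_a\in\mathbb C[[z^{-1}]]^\times$. So it preserves (3.1) and, by Lemma 1, it preserves $G$. On a solution, therefore, all coefficients of the first polynomials vanish, and $\epsilon^2G_{jk}$ equals its constant term. ∎

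## 4. Completed Hirota quadratic equations

Let $D_j$ and $D_k$ be the Hirota derivatives along $\partial_{\xi,j}$ and $\partial_{\xi',k}$.

**Definition 2.** The *completed HQE* consist of (2.1) and the equations
$$2\big(D_{j+2}D_k-2D_{j+1}D_{k+1}+D_jD_{k+2}\big)\tau\cdot\tau=D_jD_k\Big(\rho\cdot\tau-\sum_{p,r}\mathbf m_{pr}\cdot\mathbf m_{rp}\Big) \tag{4.1}$$
for all $\xi,\xi'\in\mathfrak h$ and $j,k\ge0$.

Recall that $D_jD_k(\tau f)\cdot(\tau g)=\tau^2(D_jD_kf\cdot g+2fg\,\partial_j\partial_k\log\tau)$. By (3.3), the two sides of (4.1) are then $4\tau^2\Box_{jk}\log\tau$ and $4\tau^2G_{jk}(W)$. So (4.1) says that the *defect*
$$\mathcal E_{jk}=\Box_{jk}F-\epsilon^2G_{jk}(W)$$
vanishes. By Lemma 2, $\mathcal E_{jk}\in R$. We first show that it depends only on $s_+$.

**Lemma 3.** Let $U$ be admissible, and let $X$ be a matrix with entries in $\mathbb C[\lambda]$. Let $\partial$ be a derivation commuting with all $\partial_{\xi,j}$, such that $(\partial+X)U\subset U$. Then
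$$\Box_{jk}\operatorname{Res}_\lambda\operatorname{tr}(XS'S^{-1})=\partial G_{jk}(U).$$
The same holds over any extension of $K$ carrying these derivations.

*Proof.* Put $A_j=S^{-1}\partial_jS$ and $Y=S^{-1}XS$. Then
$$A_{j+1}=\lambda A_j-M_j,\qquad \partial_kA_j-\partial_jA_k=[A_j,A_k],\qquad \partial_kY=[Y,A_k],$$
$$\partial_j\partial_k(S'S^{-1})=S\big(\partial_kA_j'+[A_k,A_j']\big)S^{-1}.$$
The first two relations give
$$\Delta\,\partial_kA_j=[A_j,M_k],\qquad \Delta[A_k,A_j']=[A_k,A_j]+[M_k,A_j'],$$
$$\Delta[A_k,A_j]=[M_j,A_k]+[M_k,A_j].$$
Hence $\Delta(\partial_kA'_j+[A_k,A'_j])=[A_k,A_j]$. Applying $\Delta$ once more,
$$\Box_{jk}\operatorname{tr}(XS'S^{-1})=\operatorname{tr}Y\big([M_j,A_k]+[M_k,A_j]\big)=-\operatorname{tr}\big(M_j\partial_kY+M_k\partial_jY\big).$$
Finally, $S^{-1}\partial S+Y$ is polynomial in $\lambda$, so $\operatorname{Res}_\lambda Y=-\partial M$. Taking residues finishes the proof. ∎

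**Proposition 2.** For every solution of the HQE, $\mathcal E_{jk}\in\mathbb C[[\epsilon,s_+]]$.

*Proof.* Lemma 3 with $\partial+X=\nabla^+_{a,i}$, together with (3.3), shows that $\mathcal E_{jk}$ is independent of $t$.

To treat $y$, we need a finite form of Lemma 3. Let $U$ be admissible and $X=\lambda E_{pr}$, where $E_{pr}$ is a matrix unit with $p\ne r$. For an indeterminate $\sigma$, put $f_\sigma=1-\sigma M_{rp}$. Consider $U_\sigma=(1-\sigma X)U$ over the ring $K[\sigma,f_\sigma^{-1}]\subset K[[\sigma]]$. On $H_+$ we have
$$\pi_+(1-\sigma X)P=(1-\sigma X)\big(1-\sigma\pi_+X(P-1)\big).$$
The operator $\pi_+X(P-1)$ has rank at most one and trace $M_{rp}$. So the displayed map is invertible, and $U_\sigma$ is admissible. It is also stable under $\partial_\sigma+X$.

The $p$-th column of its dressing matrix $S_\sigma$ is that of $f_\sigma^{-1}(1-\sigma X)S$. Therefore
$$\operatorname{Res}_\lambda\operatorname{tr}(XS_\sigma'S_\sigma^{-1})=-M_{rp}/f_\sigma=\partial_\sigma\log f_\sigma .$$
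Lemma 3 and integration from $\sigma=0$ give
$$G_{jk}(U_\sigma)-G_{jk}(U)=\Box_{jk}\log f_\sigma. \tag{4.2}$$

Now let $\alpha=e_a-e_c$, $p=(a,0)$ and $r=(c,n_c-1)$. The definition of $\Gamma^+$ gives
$$\Lambda_\alpha W=g_\alpha W,\qquad g_\alpha=\sum_b\chi_b(\alpha)^{-1}z^{-\alpha_b}\Pi_b. \tag{4.3}$$
Put $h=1+\lambda^{-1}E_{rp}$. Both $g_\alpha$ and $h(1-X)h$ have the form $C\lambda^{E_{rr}-E_{pp}}$ with $C\in GL_n(\mathbb C)$.

Apply (4.2) to $U=hW$. By (3.3), $f_1=-\chi_c(\alpha)\Lambda_\alpha\tau/\tau$. This is a unit of $K$, so we may set $\sigma=1$. With Lemma 1 we obtain
$$\Lambda_\alpha G_{jk}(W)=G_{jk}(g_\alpha W)=G_{jk}(W)+\Box_{jk}(\Lambda_\alpha-1)\log\tau .$$
Thus $(\Lambda_\alpha-1)\mathcal E_{jk}=0$. Since $\Lambda_\alpha-1$ is $\epsilon\partial_{\alpha,0}$ times an invertible operator on $R$, the defect is independent of $y$. ∎

**Theorem 1.** Let $F$ solve the HQE of any type. Then there is $\varphi\in\mathbb C[[\epsilon,s_+]]$, unique up to an affine function, such that $F+\varphi$ solves the completed HQE. A solution of the completed HQE is determined by its dressing matrix up to an affine function of $s_+$.

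*Proof.* Adding $\varphi$ changes the defect by $\Box_{jk}\varphi$. On each line $j+k=\text{const}$, the discrete Dirichlet problem
$$\Delta^2\Phi_{jk}=\mathcal E_{jk},\qquad \Phi_{jk}=0\ \text{ when } jk=0, \tag{4.4}$$
has a unique solution. This solution is bilinear in $\xi,\xi'$, symmetric under $(\xi,j)\leftrightarrow(\xi',k)$, and depends only on $s_+$. The Hessian of $\varphi$ must be $-\Phi$, which proves uniqueness. For existence we must show that $\Phi$ is a Hessian.

Fix $\xi_1,\xi_2,\xi_3\in\mathfrak h$. In this proof a subscript $i=1,2,3$ stands for $(\xi_i,j_i)$, and $X_i$ raises $j_i$ by one. We need the three arrays
$$U_1=\partial_1\Phi_{23},\qquad U_2=\partial_2\Phi_{13},\qquad U_3=\partial_3\Phi_{12}$$
to coincide. Each of them vanishes when $j_1j_2j_3=0$.

Put $Q_1=(X_2-X_3)^2$, $Q_2=(X_1-X_3)^2$ and $Q_3=(X_1-X_2)^2$. These are a basis of the quadratic forms in two independent linear forms. The relations among them are therefore generated by two linear ones, which we may take among the permutations of
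$$(X_1-X_2)(Q_2-Q_1)-(X_1+X_2-2X_3)Q_3=0 .$$
We claim that the arrays $Q_iU_i$ satisfy the same relations, that is,
$$(X_1-X_2)(\partial_2\mathcal E_{13}-\partial_1\mathcal E_{23})-(X_1+X_2-2X_3)\partial_3\mathcal E_{12}=0 .$$
This is clear for the part $\Box F$ of $\mathcal E$. With $G$ in place of $\mathcal E$, the left side is
$$-2(X_2-X_3)\operatorname{tr}(M_1\,\partial_2\partial_3M)-2(X_1-X_3)\operatorname{tr}(M_2\,\partial_1\partial_3M).$$
By (3.2) this equals $-2\operatorname{tr}\big(M_1[M_2,M_3]+M_2[M_1,M_3]\big)=0$, proving the claim.

Regard arrays as linear functionals on $\mathbb C[X_1,X_2,X_3]$. By the claim, $\sum f_iQ_i\mapsto\sum U_i(f_iQ_i)$ is well defined on the ideal $(Q_1,Q_2,Q_3)$. Extend it linearly to an array $U$. Then $Q_i(U-U_i)=0$ for each $i$.

Work on a triangle $j_1+j_2+j_3=m$. There $U-U_i$ is affine on every segment $j_i=\text{const}$. As $U_i=0$ on the side $j_i=0$, the array $U$ is affine on each of the three sides. So it agrees on the boundary with an affine function $U^0$. Then $U-U^0-U_i$ is affine on every segment $j_i=\text{const}$ and vanishes at both ends, so it is zero. Hence $U_1=U_2=U_3$, and the formal Poincaré lemma gives $\varphi$.

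Finally, by (3.3) the matrix $S$ determines all $t$-derivatives of $F$ and all $(\Lambda_\alpha-1)F$. It therefore determines $F$ up to a function of $s_+$, and the last assertion follows from uniqueness. ∎

## 5. Cauchy data of tau functions

For a solution $F$, put $\Omega_F(A,B)=ABF$ with $A\in\mathcal T_0$ and $B\in\mathcal T$. Let $\Omega_F^0$ be its value at $\epsilon=t=s=0$.

Let $\psi=\Gamma^+_{e_1}\tau/\tau$, and multiply vectors componentwise. Then $H^\circ=\psi^{-1}H_-$ consists of the vectors which have no positive powers of $z$ and no constant term in the first component. With $\mathcal D_a=\partial_{e_1-e_a,0}-\sum_kz^{-k}\partial_{t_{a,k}}/k$, define
$$p_B=\psi^{-1}\epsilon B\psi=\Big(\frac{e^{\epsilon\mathcal D_a}-1}{\epsilon}BF\Big)_a,$$
$$\mathbf e_\alpha=\psi^{-1}g_\alpha^{-1}\Lambda_\alpha\psi=\Big(\chi_a(\alpha)z^{\alpha_a}\exp\frac{(\Lambda_\alpha-1)(e^{\epsilon\mathcal D_a}-1)F}{\epsilon^2}\Big)_a .$$

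The vectors $1$ and $P_{a,k}=\psi^{-1}\nabla^+_{a,k}\psi=z^ke_a+p_{\partial_{t_{a,k}}}$ span a complement of $H^\circ$. So they form a basis of $\psi^{-1}W$. Writing $p_{\xi,j}$ for $p_{\partial_{\xi,j}}$ and using (4.3), we get
$$\lambda,\quad \mathbf e_\alpha,\quad p_{\xi,j+1}-\lambda p_{\xi,j}\quad\in\quad\mathcal A:=\operatorname{span}(1,P_{a,k}). \tag{5.1}$$

The coordinates of an element of $\mathcal A$ are read off from its positive powers and the constant term of its first component. So (5.1) is a system of equations
$$\mathcal P(\Omega_F)+\epsilon\,\mathcal R=0, \tag{5.2}$$
where $\mathcal P$ is a polynomial in entries of $\Omega_F$ and their exponentials, and $\mathcal R$ is a local expression in these entries and their derivatives.

The *dispersionless system* $\mathcal P(\Omega)=0$ concerns bilinear forms $\Omega$ on $\mathcal T_0\times\mathcal T$ which are symmetric on $\mathcal T_0$. It is (5.1) with
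$$p_B=\big(\Omega(\mathcal D_a,B)\big)_a,\qquad \mathbf e_\alpha=\big(\chi_a(\alpha)z^{\alpha_a}e^{\Omega(\mathcal D_a,\partial_{\alpha,0})}\big)_a .$$
Let $\mathbb T$ be the space of solutions $\delta$ of its linearization at a complex solution $\Omega$. Let $B_1,\dots,B_d$ be the derivatives
$$\partial_{t_{1,k}}\ (k<n_1),\qquad \partial_{t_{a,k}}\ (a>1,\ k\le n_a),\qquad \partial_{e_1-e_a,0}\ (a>1).$$

**Lemma 4.** The map $\delta\mapsto(\delta(\partial_{t_{1,1}},B_i))_{i=1}^d$ is injective on $\mathbb T$. In type $(1,1)$ with the Toda convention, a complex solution is determined by $u_0=\Omega(\partial_y,\partial_{t_{1,1}})$ and $v_0=\Omega(\partial_y,\partial_y)$, where $\partial_y=\partial_{e_1-e_2,0}$.

*Proof.* Consider a solution over $\mathbb C$ or over the dual numbers. Put $p=P_{1,1}$, and for $a>1$ let $\phi_a$ be the constant term of its component $p_a$. Comparing poles and constant terms gives $\mathbf e_{e_1-e_a}=\chi_1(e_1-e_a)(p-\phi_a)$. Thus $p_a-\phi_a$ is $z^{-1}$ times an invertible power series, and $\phi_a-\phi_c$ is invertible for $c\ne a$.

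Since $\mathbf e_{\alpha+\beta}=\mathbf e_\alpha\mathbf e_\beta$, the space $\mathcal A$ contains the algebra generated by $p$ and the $(p-\phi_a)^{-1}$. This algebra realizes all principal parts, so it equals $\mathcal A$. In particular $\lambda=f(p)$ for a rational function $f$ with poles at $\infty$ and the $\phi_a$. The function $f$ is determined by $p_1$ through order $z^{1-n_1}$ and by the $p_a$, $a>1$, through order $z^{-n_a}$. Up to nonzero constant factors, these coefficients are the numbers $\Omega(\partial_{t_{1,1}},B_i)$.

Suppose that $\delta$ vanishes on these $d$ pairs. Then $f$ does not vary, so $f'(p_a)\,\delta p_a=0$ and $\delta p=0$. Hence $\mathcal A$, the $P_{a,k}$ and the $\mathbf e_\alpha$ do not vary, and $\delta p_{\xi,0}=0$. Induction on $j$ gives $\delta p_{\xi,j+1}\in\mathcal A\cap H^\circ=0$. The coefficients of the $\mathcal D_a$ span $\mathcal T_0$, so $\delta=0$.

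In type $(1,1)$ we have $f(p)=p+e^{v_0}/(p-u_0)$. This determines $p$, $\mathcal A$, the $P_{a,k}$ and the $\mathbf e_\alpha$. Together with $v_0$ it determines $p_{\partial_y}$, and then (5.1) determines all $p_{\xi,j}$. ∎

**Theorem 2.** Let $F$ and $\tilde F$ solve the HQE, with $\Omega^0_F=\Omega^0_{\tilde F}$. Choose $X,A_1,\dots,A_d\in\mathcal T_0$ such that $\delta\mapsto(\delta(X,A_i))_i$ is injective on $\mathbb T$, for example as in Lemma 4. Suppose that $XA_iF=XA_i\tilde F$ on the $X$-axis for all $i$.

Then $F-\tilde F$ is an affine function plus a function of $s_+$. If both solve the completed HQE, then $F-\tilde F$ is affine.

*Proof.* Suppose that $\Omega_F\ne\Omega_{\tilde F}$. Take the lowest power $\epsilon^g$ in the difference, and then the lowest degree $m$ in the times. Let $\Psi$ be the part of degree $m+2$ in the $\epsilon^g$ coefficient of $F-\tilde F$.

Subtract the two copies of (5.2) and take the part of order $\epsilon^g$ and degree $m$. This shows that $(AB\Psi)$ satisfies the linearized dispersionless system. By injectivity there are constants $c^i_{AB}$ with
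$$AB\Psi=\sum_ic^i_{AB}\,XA_i\Psi,\qquad A\in\mathcal T_0,\ B\in\mathcal T.$$
By iteration, every derivative of order $m+1$ of $A\Psi$ is a combination of the constants $X^{m+1}A_i\Psi$. These vanish by hypothesis. So $A\Psi=0$ for all $A\in\mathcal T_0$, contrary to the choice of $\Psi$.

Hence $\Omega_F=\Omega_{\tilde F}$, which is the first assertion. Affine terms do not change the defect, by Lemma 2. The second assertion therefore follows from the uniqueness in Theorem 1. ∎

## 6. Tau symmetry and the Dubrovin–Zhang hierarchy

Let $\exp(\mathcal F/\epsilon^2)$ be the total descendant potential of a calibrated Frobenius manifold of rank $d$ with metric $\eta$. Its times are $T^{i,p}$, with derivatives $\partial_{T^{i,p}}$. We expand it at a semisimple point $T^{i,0}=w_0^i$, $T^{i,p}=0$ for $p>0$. Let $X=\partial_{T^{1,0}}$ be the unit direction, and put $w^i=\eta^{ij}X\partial_{T^{j,0}}\mathcal F$. We use the following facts [DZ1, BPS].

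1. The string equation holds: $X\mathcal F=\mathcal N\mathcal F+\frac12\eta_{ij}T^{i,0}T^{j,0}$, where $\mathcal N=\sum T^{i,p+1}\partial_{T^{i,p}}$.
2. Every second derivative of $\mathcal F$ is given by an element of $\mathbb A=\mathbb C[[w-w_0]][Xw,X^2w,\dots][[\epsilon]]$, whose $\epsilon^0$ term depends on $w$ only.
3. These elements define the tau-symmetric Dubrovin–Zhang (DZ) hierarchy. Call $F$ a *DZ free energy* if it obeys the same relations as $\mathcal F$ in item 2, with $w\equiv w_0\bmod\epsilon$ at the base point. One exists for any such Cauchy data $w$ on the $X$-axis.

The string equation gives $X^mw^i=\mathcal N^mw^i+\text{const}$. At $\epsilon=0$, the linear part of $X^mw^i$ is therefore $T^{i,m}$ plus times of higher level. These linear parts are independent. Consequently,
$$\text{an element of }\mathbb A\text{ which vanishes on }\mathcal F\text{ is zero.} \tag{6.1}$$

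Consider an affine substitution $T=T(t,s)$ which sends the origin to the base point. Assume that its differential $\pi$ maps $\mathcal T$ onto the span of the $\partial_{T^{i,p}}$, and that $\pi(\mathcal T_0)$ contains every $\partial_{T^{i,0}}$. Fix a complex quadratic form $\mathcal Q_0(t,s)$, and write $F^\pi=F(T(t,s))+\mathcal Q_0$.

**Theorem 3.** Suppose that $\mathcal F^\pi$ solves the HQE. Then there is a quadratic form $\mathcal Q_1(s_+)$ over $\mathbb C[[\epsilon]]$ with the following properties.

(i) For every DZ free energy $F$, the series $F^\pi+\mathcal Q_1$ solves the completed HQE.

(ii) Every solution $\tilde F$ of the completed HQE with $\Omega^0_{\tilde F}=\Omega^0_{\mathcal F^\pi}$ equals $F^\pi+\mathcal Q_1$ plus an affine function, for some DZ free energy $F$.

*Proof.* (i) A local expression evaluated on $F^\pi$ is given by an element of $\mathbb A$ which does not depend on $F$. By Lemma 2 and (6.1), every $F^\pi$ solves the HQE.

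The defect $\mathcal E_{jk}$ is also given by an element of $\mathbb A$. By Proposition 2 and (6.1), its total $X$-derivative is zero, so it lies in $\mathbb C[[\epsilon]]$. The solution of (4.4) is then constant, and it is the same for all $F$. So the correction in Theorem 1 is one fixed quadratic form $\mathcal Q_1$.

(ii) Choose $A_i\in\mathcal T_0$ with $\pi(A_i)=\partial_{T^{i,0}}$. The derivative of $\Omega_{\mathcal F^\pi}|_{\epsilon=0}$ along $A_j$ at the origin is an element $\delta_j\in\mathbb T$. The string equation gives $\delta_j(A_1,A_i)=\eta_{ij}$. Thus $\delta\mapsto(\delta(A_1,A_i))_i$ maps $\mathbb T$ onto $\mathbb C^d$. By Lemma 4, $\dim\mathbb T\le d$, so this map is injective.

Choose a DZ free energy $F$ with $A_1A_iF^\pi=A_1A_i\tilde F$ on the $A_1$-axis. Theorem 2, applied to $F^\pi+\mathcal Q_1$ and $\tilde F$, finishes the proof. ∎

For $N=2$, write each logarithmic time as $s_j(e_1-e_2)$ with $s_j$ scalar, and put $c_j=\sum_{i=1}^j1/i$. Consider the Frobenius manifold of Laurent polynomials with pole orders $n_1,n_2$, at Novikov parameter $1$. Milanov and Tseng [MT] proved Hirota equations for its potential. Their explicit form in [CL, §2.1] is (2.1) in the Toda convention, with $\mathcal Q_0=0$ and
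$$\begin{aligned}
T^{n_2+i,j}&=n_1\prod_{l=0}^j\Big(l+\frac i{n_1}\Big)\,t_{1,i+jn_1}&&(0<i<n_1),\\
T^{n_2-i,j}&=-n_2\prod_{l=0}^j\Big(l+\frac i{n_2}\Big)\,t_{2,i+jn_2}&&(0<i<n_2),\\
T^{n_2,j}&=j!\,s_j,\\
T^{n,j-1}&=n_1\,j!\Big(t_{1,jn_1}-t_{2,jn_2}+\Big(\frac1{n_1}+\frac1{n_2}\Big)c_js_j\Big)&&(j\ge1).
\end{aligned} \tag{6.2}$$
Here the times are measured from the base point, and the unit has the index $n_2$, as in [CL]. This substitution meets our assumptions.

**Corollary 1.** The conclusions of Theorem 3 hold for the extended bigraded $q$-Toda hierarchy of every type $(n_1,n_2)$.

**Remark.** The genus zero Hurwitz Frobenius manifold with pole orders $n_1,\dots,n_N$ has rank exactly $d$. Its Hirota equations [CLPS, CLS] give a reduced $N$-component KP hierarchy at fixed higher logarithmic times. We have not matched their normalization with (2.1), so the application of Theorem 3 to these manifolds is conditional on that comparison. No other statement in this paper depends on it.

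## 7. The two tau functions of the EQTH

The Lax operator of the EQTH is
$$\mathcal L=\Lambda_q+u+e^v\Lambda_q^{-1}=\mathcal S\Lambda_q\mathcal S^{-1}=\bar{\mathcal S}\Lambda_q^{-1}\bar{\mathcal S}^{-1},\qquad 2\log\mathcal L=\mathcal S\,\epsilon\partial_y\,\mathcal S^{-1}-\bar{\mathcal S}\,\epsilon\partial_y\,\bar{\mathcal S}^{-1},$$
where $y=\log x$. The Sato equations are $\epsilon\partial\mathcal S=-B_-\mathcal S$ and $\epsilon\partial\bar{\mathcal S}=B_+\bar{\mathcal S}$. The generator $B$ is $\mathcal L^{j+1}/(j+1)!$ for the time $T^{2,j}$, and $2\mathcal L^j(\log\mathcal L-c_j)/j!$ for the time $T^{1,j}$. We identify $T^{1,0}$ with $y$. In type $(1,1)$, the substitution (6.2) gives
$$\partial_t:=\partial_{t_{1,1}}=\partial_{T^{2,0}},\qquad \partial_j=j!\,\big(\partial_{T^{1,j}}+2c_j\partial_{T^{2,j-1}}\big).$$
Thus $\partial_j$ has the generator $2\mathcal L^j\log\mathcal L$. We use three known results.

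- The Sato tau functions are exactly the solutions of the HQE [M1, Theorem 1.1]. We omit the conventional shift of $y$ by $\epsilon/2$, so that $u=\epsilon(\Lambda_q-1)\partial_t\log\tau$ and $v=(\Lambda_q-2+\Lambda_q^{-1})\log\tau$.
- A *Hamiltonian tau function* is defined by prescribing all second derivatives of $F$ as the two-point functions of [CDZ]. These are power series in $\epsilon$ whose coefficients are differential polynomials in $u,v,e^{\pm v}$. Give $u$ weight $1$, $e^v$ weight $2$, and $v,\epsilon,\partial_y$ weight $0$. The two-point functions are then homogeneous, with $\partial_{T^{1,j}}$ contributing weight $j$ and $\partial_{T^{2,j}}$ weight $j+1$.
- The total descendant potential of $\mathbb{CP}^1$ is a Hamiltonian tau function [DZ2] and solves the HQE [M2].

The definition in [L] prescribes only the Hamiltonian densities, which leaves any factor independent of $x$ free. We use the sharper definition of [CDZ].

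**Theorem 4.** Let $\tau=\exp(F/\epsilon^2)$ with $F\in\mathbb C[[\epsilon,T]]$. Then $\tau$ is a Hamiltonian tau function of the EQTH if and only if it satisfies the HQE and (1.1). Every Sato tau function of this form is a Hamiltonian tau function times a function of $T^{1,1},T^{1,2},\dots$ alone.

*Proof.* Put $a=\epsilon\partial_t\log\tau$ and $r^\pm=\Lambda_q^{\pm1}\tau/\tau$. By (3.3),
$$M=\begin{pmatrix}-a&r^-\\ r^+&a\end{pmatrix},\qquad G_{jk}=2a_ja_k+r^+_jr^-_k+r^+_kr^-_j,$$
where subscripts denote derivatives. With $f=\log\tau$,
$$\tfrac12\tau^{-2}D_jD_kD_t^2\,\tau\cdot\tau=f_{jktt}+2f_{jk}f_{tt}+4f_{jt}f_{kt},$$
$$\tau^{-2}D_jD_k\cosh(\epsilon D_0)\,\tau\cdot\tau=(r^+r^-)_{jk}+2f_{jk}r^+r^--2(r^+_jr^-_k+r^+_kr^-_j).$$
The HQE contain the Toda equation $r^+r^-=\epsilon^2f_{tt}$. So the right side of (1.1) is $2\tau^2G_{jk}$, and (1.1) is equivalent to (4.1).

Fix $(u_0,v_0)\in\mathbb C^2$, and let $\exp(\mathcal F/\epsilon^2)$ be the potential of $\mathbb{CP}^1$. Expand $\mathcal F$ in $\epsilon$ and the times of positive level. By the dimension constraint and the divisor equation, the coefficients are polynomials in $T^{1,0}$, $T^{2,0}$ and $e^{T^{2,0}}$. So $\mathcal F$, and the local identities it satisfies, can be re-expanded at $(u_0,v_0)$. This point is semisimple.

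By (6.1), the DZ free energies at this point give exactly the Hamiltonian tau functions with leading initial values $(u_0,v_0)$. By Lemma 4, every solution of the HQE with these values has the same $\Omega^0$ as $\mathcal F$. Theorem 3 therefore gives the equivalence, provided that $\mathcal Q_1=0$.

To check this, put
$$h_j=\epsilon(\Lambda_q-1)\partial_j\log\tau=\frac{\Lambda_q-1}{\epsilon\partial_y}\,\partial_0\partial_jF .$$
Then
$$\epsilon^2G_{jk}=2(\partial_j\partial_tF)(\partial_k\partial_tF)-e^v\big(h_j\,\Lambda_q^{-1}h_k+h_k\,\Lambda_q^{-1}h_j\big). \tag{7.1}$$
So the defect of a Hamiltonian tau function is homogeneous of weight $j+k+2>0$. It is also constant, by the proof of Theorem 3. Hence it vanishes, and $\mathcal Q_1=0$.

The last assertion now follows from Theorem 1. ∎

**Corollary 2.** Write $2\mathcal L^j\log\mathcal L=\sum_ia_{j,i}\Lambda_q^i$, and put
$$\mathcal G_{jk}=2a_{j,-1}a_{k,-1}-e^v\big(a_{j,0}\,\Lambda_q^{-1}a_{k,0}+a_{k,0}\,\Lambda_q^{-1}a_{j,0}\big).$$
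For a Hamiltonian tau function and $m=j+k$,
$$\epsilon^2\partial_j\partial_k\log\tau=\frac{\epsilon\partial_y}{\Lambda_q-1}\,a_{m,0}-\sum_{i=1}^{m-1}\frac{\min(i,j)\,\big(m-\max(i,j)\big)}{m}\;\mathcal G_{i-1,\,m-1-i}.$$

*Proof.* We have $\mathcal S=1-a\Lambda_q^{-1}+\cdots$ and $\bar{\mathcal S}=r^++\cdots$. The Sato equations then give $\partial_j\partial_tF=a_{j,-1}$ and $h_j=a_{j,0}$. By (7.1), $\Box_{jk}F=\mathcal G_{jk}$. The formula solves this difference equation on the line $j+k=m$, with both boundary values equal to $\partial_0\partial_mF$. ∎

**Corollary 3.** The total descendant potential of $\mathbb{CP}^1$ satisfies (1.1) in all genera. Here $T^{1,j}$ and $T^{2,j}$ couple to the $j$-th descendants of the unit and of the point class.

*Proof.* It is a Hamiltonian tau function, so Theorem 4 applies. ∎

**Example.** On the small phase space, $\mathcal F=\frac12y^2t+e^t-\epsilon^2t/24$. The string and dilaton equations give
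$$\partial_0\partial_2\mathcal F=y^2t+3y^2+2(t+1)e^t-\frac{\epsilon^2(t+1)}{12},$$
$$\partial_1^2\mathcal F=y^2t+2y^2+(t^2+2t+2)e^t-\frac{\epsilon^2(t+1)}{12}.$$
Hence $\Box_{00}\mathcal F=2y^2-2t^2e^t$. This is the value of (7.1) for $j=k=0$, as (1.1) requires.
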